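\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\let\phi=\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{duality}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Dual solutions without chains]{A short proof of the existence of dual
solutions for Lorentzian cost functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Kell and Suhr that the dual problem of
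Lorentzian optimal transport is solvable for strictly timelike marginals, the
first of which has connected support. The solution is obtained from the upper
limit of a normalized maximizing sequence. Neither cyclical monotonicity nor
Rockafellar's chains are used. It is also shown by examples that three pointwise
assertions in the original statement fail in general. Two of them are recovered
under a compactness assumption.
\end{abstract}
\maketitle

\section{Introduction}

Optimal transport with a finite speed of propagation goes back to
\cite{brenier}. It was developed for relativistic costs in \cite{BP,BPP} and on
spacetimes in \cite{EM,suhr,mccann}. The cost is infinite between points that are
not causally related. Therefore the classical existence theory for Kantorovich
potentials does not apply, and there are indeed marginals with an optimal
coupling but no potential \cite[Section 3.1]{KS}.

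Kell and Suhr \cite[Theorem 2.8]{KS} showed that a potential exists if the
marginals are strictly timelike and the first one has connected support. They
start from the cyclical monotonicity of an optimal coupling and define the
potential by Rockafellar's supremum over chains. The work then consists in
showing that any two points are joined by a chain of finite cost. The finite
chain lemma of \cite{BPP} plays the same role for relativistic costs. Metsch
\cite[Proposition 1.1]{metsch1} carried the argument of \cite{KS} over to another
Lorentzian cost, for causally compact supports.

The present proof of this result, Theorem \ref{thm1} below, has no chains. One
normalizes a maximizing sequence of the dual problem and takes its pointwise
upper limit. The limit satisfies the required identity for all optimal couplings
at once, except that it might be infinite. Record by a number in $\{-1,0,1\}$
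whether it is $-\infty$, finite or $+\infty$. This number is conserved along
every causal coupling, so strict timelikeness makes it locally constant almost
everywhere. By connectedness it is constant, and by the normalization it is $0$.
The only input from transport theory is the textbook equality $\min=\sup$, which
also holds for marginals without a potential.

Several ingredients have precedents. The idea of combining a balance of mass with
the connectedness of the support is due to \cite{KS}, where it is applied to the
set of endpoints of chains. Almost everywhere convergence of the defects of a
maximizing sequence is the device by which cyclical monotonicity is proved in
\cite{AP}. Limits of normalized maximizing sequences are used under an
irreducibility condition in martingale transport \cite{BNT}.

The statement printed in \cite{KS} also contains three assertions about
exceptional points: the potential is finite at every point of the first support,
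it is nowhere $-\infty$, and its subdifferential contains the whole support of
the optimal coupling. None of these is true in general. The first two are proved
here under compactness assumptions which cannot be dropped. The third fails even
for compact supports.

Section \ref{results} fixes the setting and states the results. Section
\ref{examples} contains the counterexamples. The proofs are in Section
\ref{proofs}, which does not depend on Section \ref{examples}.

\section{Results}\label{results}

As in \cite[Section 2]{KS}, let $(M,L)$ be a globally hyperbolic Lorentz-Finsler
manifold with cone field $\C$ and an auxiliary complete Riemannian metric $h$. On
$\C$ the Lagrangian $L$ is continuous and positively homogeneous of degree one.
It is negative on $\inte\C$, zero on $\partial\C$ and $\infty$ outside $\C$. Fix
a splitting $\tau\colon M\to\R$. It is smooth and satisfies
$d\tau(v)\ge\max\{-L(v),|v|\}$ on $\C$.

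The cost $c(x,y)=c_L(x,y)$ is the infimum of $\int L(\dot\gamma)\,dt$ over the
curves from $x$ to $y$. Write $x\le y$ if $c(x,y)<\infty$ and $x\ll y$ if
$c(x,y)<0$. These relations are denoted by $J^+,I^+\subset M\times M$, and the
futures and pasts of a point by $J^\pm(p)$ and $I^\pm(p)$. The following standard
facts of causality theory are used, see \cite{suhr,minguzzi}.
\begin{itemize}
\item The cost is lower semicontinuous and satisfies the triangle inequality.
One has $c(x,x)=0$, and $\tau(x)-\tau(y)\le c(x,y)\le 0$ on $J^+$.
\item The set $I^+$ is open, and $p$ lies in the closures of $I^+(p)$ and
$I^-(p)$.
\item The set $J^+(K)\cap J^-(K)$ is compact for compact $K$.
\end{itemize}

Let $\mathcal P^+_\tau(M)$ be the set of pairs $(\mu,\nu)$ of Borel probability
measures with $\tau\in L^1(\mu)\cap L^1(\nu)$ which have a \emph{causal}
coupling, i.e.\ one concentrated on $J^+$. A coupling $\pi$ is \emph{optimal} if
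it minimizes $\int c\,d\pi$. Optimal couplings of such pairs are causal.

A function $\psi\colon M\to[-\infty,\infty]$ is \emph{$c$-convex} if
\[
\psi(x)=\sup_{y\in J^+(x)}\{\zeta(y)-c(x,y)\}
\]
for some $\zeta\colon M\to[-\infty,\infty]$. By the triangle inequality this
implies
\begin{equation}\label{steep}
\psi(y)\le\psi(x)+c(x,y)\quad\text{for }x\le y.
\end{equation}
Conversely, a function satisfying \eqref{steep} is $c$-convex with $\zeta=\psi$.
Put
\[
\psi^c(y):=\inf_{x\in J^-(y)}\{\psi(x)+c(x,y)\}.
\]
The subdifferential $\partial_c\psi$ consists of the pairs $(x,y)\in J^+$ with
$\psi(x)\in\R$ and $\psi^c(y)-\psi(x)=c(x,y)$.

\begin{definition}
A $c$-convex function $\psi$ \emph{solves the dual Kantorovich problem (DKP)} for
$(\mu,\nu)$ if every optimal coupling is concentrated on $\partial_c\psi$. In
particular $\psi$ is then finite $\mu$-almost everywhere.
\end{definition}

\begin{definition}\label{strict}
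The pair $(\mu,\nu)$ is \emph{strictly timelike} if there is a probability
measure $\Pi$ on causal curves $\gamma\colon[0,1]\to M$, under which $\gamma(0)$
has law $\mu$ and $\gamma(1)$ has law $\nu$, whose velocities are locally bounded
away from $\partial\C$. This means that for every compact $K\subset M$ there is
$\delta>0$ with
\begin{equation}\label{velocity}
L(\dot\gamma(t))\le-\delta\,(1+|\dot\gamma(t)|)
\end{equation}
for $\Pi\otimes dt$-almost all $(\gamma,t)$ with $\gamma(t)\in K$.
\end{definition}

This is \cite[Definition 2.6]{KS} with the words ``locally bounded away'' spelled
out. Inequality \eqref{velocity} says that over $K$ the velocities stay away from
the zero section and their directions stay away from the light cones. The
directions are controlled in the same way in the definition of timelike curves
in \cite{suhr}. Weaker readings of these words are treated in Remark
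\ref{readings}.

\begin{theorem}[Existence of dual solutions]\label{thm1}
If $(\mu,\nu)\in\mathcal P^+_\tau(M)$ is strictly timelike and $\supp\mu$ is
connected, then the DKP for $(\mu,\nu)$ has a solution $\psi$ with
$\psi>-\infty$ on $\supp\mu$. Thus for this one $c$-convex function and every
optimal coupling $\pi$ one has
\[
\psi^c(y)-\psi(x)=c(x,y)\quad\text{$\pi$-almost everywhere.}
\]
\end{theorem}

\begin{prop}[Pointwise finiteness]\label{values}
The solution in Theorem \ref{thm1} can be chosen such that for all $p\in M$
\begin{enumerate}
\item[(i)] $\psi(p)\in\R$ if $p\in\supp\mu$ and $J^+(p)\cap\supp\nu$ is compact,
\item[(ii)] $\psi(p)>-\infty$ if $J^-(p)\cap\supp\mu$ is compact.
\end{enumerate}
\end{prop}

For compact supports, for instance, $\psi$ maps $M$ to $\R\cup\{\infty\}$ and is
real-valued on $\supp\mu$, as stated in \cite{KS}. Section \ref{ex2} shows that
both properties can fail without compactness. This is why $c$-convex functions
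are allowed to take both infinite values here, as they are in
\cite{metsch1,metsch2}. Section \ref{ex1} shows that the almost everywhere
identity cannot be rephrased as $\supp\pi\subset\partial_c\psi$.

\begin{remark}\label{readings}
One could ask only that the support of the law of the velocities be disjoint from
$\partial\C$. One could also ask only for a coupling with support in $I^+$, as in
\cite{metsch1,metsch2}. Theorem \ref{thm1} remains true under either assumption
if $J^+(K)\cap\supp\nu$ is compact for all compact $K$, see Section
\ref{proofreadings}. Without such a condition it is false under both, see Section
\ref{ex3}.
\end{remark}

\section{Three Examples}\label{examples}

\subsection{An example where the support is not in a subdifferential}\label{ex1}

Let $M=\R/23\Z\times\R$ be the flat Lorentzian cylinder with time as the second
coordinate. Let $\mu$ and $\nu$ be uniform on $[0,15]\times\{0\}$ and
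$[3,18]\times\{5\}$, and let $\pi$ be induced by the translation by $(3,5)$.
Straight segments show that the pair is strictly timelike.

\begin{prop}
The coupling $\pi$ is optimal, but $\supp\pi\not\subset\partial_c\psi$ for every
function $\psi$.
\end{prop}

\begin{proof}
The only causal pair in $\supp\mu\times\supp\nu$ which wraps around the cylinder
is $((0,0),(18,5))$. It has cost $0$ and is negligible for every coupling. On all
other causal pairs $((s,0),(s',5))$ the cost is $-\sqrt{25-(s'-s)^2}$, a convex
function of $s'-s$. Since $s'-s$ has mean $3$ under every coupling, $\pi$ is
optimal by Jensen's inequality.

For $0\le i\le5$ the points $x_i=(3i,0)$ and $y_i=(3i+3,5)$ form pairs in
$\supp\pi$. Put $x_6=x_0$. If all six pairs were in $\partial_c\psi$, then
\[
-24=\sum_{i=0}^5c(x_i,y_i)=\sum_{i=0}^5\big(\psi^c(y_i)-\psi(x_{i+1})\big)
\le\sum_{i=0}^5c(x_{i+1},y_i)=-25.\qedhere
\]
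\end{proof}

\subsection{An example with infinite values}\label{ex2}

Consider the Minkowski plane in null coordinates $(a,b)$. The cone is the closed
positive quadrant, $L(v)=-\sqrt{v_av_b}$ on it, and $\tau=a+b$.

\begin{prop}
There are strictly timelike pairs in $\mathcal P^+_\tau(M)$ with $\supp\mu$
connected such that, respectively,
\begin{enumerate}
\item[(i)] $0\in\supp\mu$ and every solution of the DKP has $\psi(0)=\infty$,
\item[(ii)] every solution of the DKP has $\psi(0)=-\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $P(r,\theta)=(re^{-\theta},re^{\theta})$. One has
$P(1,\theta)\le P(2,\theta')$ exactly if $|\theta-\theta'|\le\log2$, and then the
cost is $-\sqrt{5-4\cosh(\theta-\theta')}$. For $n\in\Z$ let
\[
x_n=P(1,n+\tfrac25),\qquad y_n=P(2,n).
\]
Then $x_n\le y_m$ exactly for $m\in\{n,n+1\}$. The number
$k:=c(x_n,y_{n+1})-c(x_n,y_n)$ is positive and independent of $n$.

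Let $S$ be the union of the hyperbola $P(1,\R)$ and the segment $P([0,1],0)$.
Choose a countable dense set $Z\subset S\setminus\{0\}$ containing all $x_n$.
Each $x\in Z$ has at least one and at most finitely many $y_n$ in its future. Set
\[
\phi_0(y_n):=kn,\qquad\psi_0(x):=\max_n\{kn-c(x,y_n)\}.
\]
Let $G$ be the set of pairs $(x,y_n)$ with $x\in Z$ for which $n$ attains the
maximum. It contains all pairs $(x_n,y_n)$ and $(x_n,y_{n+1})$.

For $e=(x,y_p)\in G$ with $x=P(r,\theta)$ let $q$ be an integer nearest to
$\theta$, and define
\[
\pi_e=\delta_{(x,y_p)}+\sum_{q\le n<p}\delta_{(x_n,y_n)}
+\sum_{p\le n<q}\delta_{(x_n,y_{n+1})},
\]
\[
\sigma_e=\delta_{(x,y_q)}+\sum_{q\le n<p}\delta_{(x_n,y_{n+1})}
+\sum_{p\le n<q}\delta_{(x_n,y_n)}.
\]
These two measures have the same marginals. Choose weights $w_e>0$ such that
$\pi=\sum w_e\pi_e$ is a probability measure whose marginals $\mu,\nu$ satisfy
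$\tau,\psi_0\in L^1(\mu)$ and $\tau,\phi_0\in L^1(\nu)$. Then $\supp\mu=S$. The
coupling $\pi$ is optimal, because $\phi_0(y)-\psi_0(x)\le c(x,y)$ with equality
on $G$.

Join the pairs charged by $\sigma=\sum w_e\sigma_e$ by straight segments. The
segments ending at a given $y_n$ have velocities in a compact subset of
$\inte\C$, and only finitely many $n$ contribute segments meeting a given compact
set. Hence $(\mu,\nu)$ is strictly timelike.

Now let $\psi$ be a solution. Since $(x_n,y_n)$ and $(x_n,y_{n+1})$ are atoms of
$\pi$, one has $\psi^c(y_n)=kn+\mathrm{const}$. As $0\le y_n$, it follows that
$\psi(0)\ge\psi^c(y_n)\to\infty$ for $n\to\infty$.

(ii) Repeat the construction with $x_n=-P(2,n+\frac25)$, $y_n=-P(1,n)$ and
$S=-P(2,\R)$. The costs $c(x_n,y_m)$ are unchanged, so every solution has
$\psi(x_n)=kn+\mathrm{const}$. As $x_n\le0$, inequality \eqref{steep} gives
$\psi(0)\le\psi(x_n)\to-\infty$ for $n\to-\infty$.
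\end{proof}

\subsection{An example with asymptotically lightlike directions}\label{ex3}

In the same coordinates let $x_s=(0,-s)$ and $y_s=(1/s,-s/2)$ for $0<s\le1$, and
let $y_*=(1,1)$. Let $\mu'$ and $\nu'$ be the laws of $x_s$ and $y_s$ under
$2s\,ds$. Put
\[
\mu=\tfrac12(\mu'+\delta_0),\qquad\nu=\tfrac12(\nu'+\delta_{y_*}).
\]
Then $(\mu,\nu)\in\mathcal P^+_\tau(M)$ and $\supp\mu$ is a segment.

Join $0$ to $y_*$ with constant velocity. Join $x_s$ to $y_s$ along a straight
segment, covering the first half in time $s/2$ and the second half in the
remaining time, each at constant speed. Over $\{a\le R\}$, $R\ge1$, both
components of all velocities are at least $1/(8R)$. So over every compact set the
velocities keep a positive distance from $\partial\C$, although their directions
do not. The coupling of the endpoints has its support in $I^+$.

\begin{prop}
The DKP for this pair has no solution.
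\end{prop}

\begin{proof}
The only point of $\supp\nu$ in $J^+(0)$ is $y_*$. So every causal coupling sends
the atom at $0$ to $y_*$ and $\mu'$ to $\nu'$. If $\psi$ is a solution, then
$\psi^c(y_*)$ is real, and $\psi(x_s)\ge\psi^c(y_*)$ for all $s$. On the other
hand fix $t$ with $\psi(x_t)\in\R$. For almost every $s<t$ there is $r$ with
$(x_s,y_r)\in\partial_c\psi$. Then $r\le2s$, and
\[
\psi(x_t)-\psi(x_s)\ge c(x_s,y_r)-c(x_t,y_r)
=\frac{\sqrt{t-r/2}-\sqrt{s-r/2}}{\sqrt r}\ge\frac{\sqrt t-\sqrt s}{\sqrt{2s}}.
\]
Letting $s\to0$ contradicts the lower bound on $\psi(x_s)$.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{thm1}}

Kantorovich duality is used in the following form.

\begin{duality}[{\cite[Theorem 1.3]{villani}}]
Let $\mu,\nu$ be probability measures on Polish spaces, and let $\tilde c$ be a
lower semicontinuous cost with values in $[0,\infty]$. Then the minimum of
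$\int\tilde c\,d\pi$ over all couplings is attained. It equals the supremum of
$\int\phi\,d\nu-\int\psi\,d\mu$ over the bounded continuous functions with
$\phi(y)-\psi(x)\le\tilde c(x,y)$.
\end{duality}

Let $\sigma$ be the law of $(\gamma(0),\gamma(1))$ under the measure $\Pi$ of
Definition \ref{strict}. It is a causal coupling of $\mu$ and $\nu$. Strict
timelikeness enters only through the next lemma.

\begin{lemma}\label{gate}
For every $p\in M$ there are an open neighborhood $U$ of $p$ and a point $z$ such
that $U\subset J^-(z)$ and $z\le y$ for $\sigma$-almost all
$(x,y)\in U\times M$.
\end{lemma}

\begin{proof}
Let $K$ be the closed $h$-ball of radius $2$ about $p$, and take $\delta$ from
\eqref{velocity}. The set $F=\{c\le-\delta\}\cap(K\times K)$ is a compact subset
of the open set $I^+$. So there is $r\in(0,1)$ such that $z\ll w$ whenever
$(x,w)\in F$ and $\dist(x,z)<2r$. Choose $z\in I^+(p)\cap B_r(p)$ and put
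$U=I^-(z)\cap B_r(p)$.

Follow a curve $\gamma$ starting in $U$ up to the first time $s$ at which it has
distance $2$ from $p$, or up to $s=1$ if there is no such time. Then $s$ plus the
$h$-length of $\gamma|_{[0,s]}$ is at least $1$. Integrating \eqref{velocity}
gives $(\gamma(0),\gamma(s))\in F$ for $\Pi$-almost all of these curves. Hence
$z\ll\gamma(s)\le\gamma(1)$.
\end{proof}

\noindent\emph{Step 1: The limit.}
Apply the duality theorem to $\tilde c(x,y)=c(x,y)+\tau(y)-\tau(x)\ge0$ and
subtract $\tau$ from both functions. This yields continuous functions
$\phi_n,\psi_n\colon M\to\R$ with
\[
D_n(x,y):=c(x,y)-\phi_n(y)+\psi_n(x)\ge0,\qquad\int D_n\,d\pi\le2^{-n}
\]
for every optimal coupling $\pi$. Thus $\sum_nD_n$ is $\pi$-integrable, and
$D_n\to0$ holds $\pi$-almost everywhere.

Let $U_0,z_0$ be given by Lemma \ref{gate} at some point of $\supp\mu$. Both
$\mu(J^-(z_0))$ and $\nu(J^+(z_0))$ are at least $\mu(U_0)>0$. For
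$x\le z_0\le y$ one has $\phi_n(y)\le\psi_n(x)$, since $c(x,y)\le0$. So after
subtracting the real number $\inf_{J^-(z_0)}\psi_n$ from both functions,
\begin{equation}\label{normal}
\psi_n\ge0\text{ on }J^-(z_0),\qquad\phi_n\le0\text{ on }J^+(z_0).
\end{equation}
Put $\phi_\infty:=\limsup_n\phi_n$ and $\psi_\infty:=\limsup_n\psi_n$. These are
Borel functions with values in $[-\infty,\infty]$, and
\begin{equation}\label{limit}
\phi_\infty(y)\le\psi_\infty(x)+c(x,y)\quad\text{on }J^+,
\end{equation}
with equality almost everywhere for every optimal coupling.

\medskip\noindent\emph{Step 2: The limit is finite almost everywhere.}
Let $f$ be $-1$, $0$ or $1$ according as $\psi_\infty$ is $-\infty$, finite or
$+\infty$. Define $g$ from $\phi_\infty$ in the same way. By \eqref{limit} one
has $g(y)\le f(x)$ on $J^+$, with equality almost everywhere for an optimal
coupling. Hence $\int g\,d\nu=\int f\,d\mu$. Since $\sigma$ is causal and has the
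same marginals, $g(y)=f(x)$ holds $\sigma$-almost everywhere as well.

Let $U$ be given by Lemma \ref{gate} at a point of $\supp\mu$. For
$\sigma$-almost all $(x,y)\in U\times M$ one has $U\subset J^-(y)$, and therefore
\[
f(x)=g(y)\le f(x')\quad\text{for all }x'\in U.
\]
So $f$ is $\mu$-almost everywhere constant on $U$, namely equal to $\min_Uf$. Two
such neighborhoods which share a point of $\supp\mu$ overlap in a set of positive
measure, and so they carry the same constant. As $\supp\mu$ is connected and is
covered by countably many of them, $f$ equals a single constant $e$ $\mu$-almost
everywhere. Then also $g=e$ $\nu$-almost everywhere.

By \eqref{normal}, $f\ge0$ on a set of positive $\mu$-measure and $g\le0$ on a
set of positive $\nu$-measure. Thus $e=0$.

\medskip\noindent\emph{Step 3: The $c$-convex representative.}
The set $Y:=\{y\in\supp\nu\mid\phi_\infty(y)\in\R\}$ has full $\nu$-measure by
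Step 2. The function
\[
\psi(x):=\sup\{\phi_\infty(y)-c(x,y)\mid y\in Y\cap J^+(x)\}
\]
is $c$-convex. It satisfies $\phi_\infty\le\psi^c$ on $Y$ by definition, and
$\psi\le\psi_\infty$ by \eqref{limit}. For every optimal $\pi$ and $\pi$-almost
all $(x,y)$ it follows that
\[
\phi_\infty(y)\le\psi^c(y)\le\psi(x)+c(x,y)\le\psi_\infty(x)+c(x,y)
=\phi_\infty(y)\in\R,
\]
i.e.\ $(x,y)\in\partial_c\psi$. Finally, each neighborhood $U$ in Step 2 lies in
$J^-(y)$ for some $y\in Y$, so that $\psi\ge\phi_\infty(y)$ on $U$. Hence $\psi$
is locally bounded below on $\supp\mu$. \qed

\subsection{Proof of Proposition \ref{values}}

(i) Run the proof of Lemma \ref{gate} backwards from $\gamma(1)$. It gives every
$q\in\supp\nu$ a neighborhood $V$ such that $V\subset J^+(x)$ for $\sigma$-almost
all $(x,y)\in M\times V$. As $\nu(V)>0$, one of these $x$ has
$\psi_\infty(x)\in\R$, and then $\phi_\infty\le\psi_\infty(x)$ on $V$ by
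\eqref{limit}. So $\phi_\infty$ is bounded above on compact subsets of
$\supp\nu$. Since $-c(p,y)\le\tau(y)-\tau(p)$, the supremum defining $\psi(p)$ is
less than $\infty$ if $J^+(p)\cap\supp\nu$ is compact. On $\supp\mu$ it is
greater than $-\infty$ by Step 3.

(ii) Replace $\psi$ by
\[
\chi(p):=\inf\{\psi(x)+c(x,p)\mid x\in J^-(p)\cap\supp\mu\}.
\]
By the triangle inequality $\chi$ satisfies \eqref{steep}, so it is $c$-convex.
Inequality \eqref{steep} for $\psi$ gives $\chi\ge\psi$, with equality on
$\supp\mu$. In particular (i) persists. For $(x,y)\in\partial_c\psi$ with
$x\in\supp\mu$ one has
\[
\psi^c(y)\le\chi^c(y)\le\chi(x)+c(x,y)=\psi^c(y),
\]
so $\chi$ solves the DKP. If $J^-(p)\cap\supp\mu$ is compact, then $\psi$ and
$c(\cdot,p)$ are bounded below on this set, whence $\chi(p)>-\infty$. \qed

\subsection{Proof of Remark \ref{readings}}\label{proofreadings}

The first assumption implies the second. Indeed, the causal curves with both
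endpoints in a compact set $K$ stay in the compact set $J^+(K)\cap J^-(K)$. They
have $h$-length at most $\Lambda:=\max_K\tau-\min_K\tau$, and so their speed is
at most $2\Lambda$ for at least half of the time. At these times the velocities
lie almost surely in a fixed compact subset of $\inte\C$. Hence
$c\le-\delta_K<0$ holds $\sigma$-almost everywhere on $K\times K$. As $K$ is
arbitrary and $c$ is lower semicontinuous, $\supp\sigma\subset I^+$.

Now let $\sigma$ be any coupling with $\supp\sigma\subset I^+$, and let $K$ be
the ball in the proof of Lemma \ref{gate}. If $J^+(K)\cap\supp\nu$ is compact,
then $F=\supp\sigma\cap(K\times M)$ is a compact subset of $I^+$. Choosing $r$,
$z$ and $U$ for this $F$ as before gives the conclusion of the lemma. Steps 1--3
then apply unchanged. \qed

\end{document}
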